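# The directed polymer on a tree with discrete energies and one step replica symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the frozen phase of the directed polymer on a tree with integer bond energies, and obtain the average overlaps as Fourier series in the system size. Averaged over sizes, the two-replica overlap equals its one step replica symmetry breaking value minus a variance. For every bounded distribution of integer energies with a frozen phase, we prove that the standard prediction fails at low temperature and that some replica probabilities oscillate forever. The replica blocks have the same complex sizes as in the discrete random energy model.

## 1. Introduction

One step replica symmetry breaking (RSB) predicts more than the free energy. In the frozen phase $\beta>\beta_c$, it says that $k$ replicas lie in the same valley with average probability

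$$\frac{\Gamma(k-\mu)}{\Gamma(k)\,\Gamma(1-\mu)},\qquad \mu=\frac{\beta_c}{\beta}.\tag{1}$$

Derrida and Mottishaw [1,2] showed that (1) fails for the discrete random energy model (DREM), whose energies are independent integers. Its overlaps oscillate with the system size, and a replica description needs blocks of complex sizes. They asked whether this survives in models with correlated energies. For the directed polymer on a tree [3], they observed numerically a weak oscillation of the ground state energy.

For non-lattice energies the tree is well understood. The ground state was obtained in [4], the low-lying levels in [5], and (1) in [6,7]. For integer energies, Bramson, Ding and Zeitouni [8, Section 5] state the limit law of the ground state and outline a proof, and Lifshits [9] treats the ground state at the percolation threshold. Such laws do not tell whether *averages* really oscillate, a question raised by Corre [10] for a related model. The effect of degenerate ground states on overlaps was discussed in [11]. To our knowledge, the overlaps of the tree with integer energies have not been determined before.

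Each vertex of our tree has $K\ge2$ children. The bond energies are i.i.d. copies of a bounded integer variable $\epsilon$, and the differences of its possible values generate $\mathbb Z$. We assume $K\,\mathrm{Pro}(\epsilon=\epsilon_{\min})<1$, which is the condition for a frozen phase. With $\Psi(\beta)=\log\langle e^{-\beta\epsilon}\rangle$, define $b=\beta_c>0$, $v$ and $m_N$ by

$$b\Psi'(b)-\Psi(b)=\log K,\qquad v=-\Psi'(b),\qquad m_N=vN+\frac{3}{2b}\log N.\tag{2}$$

A vertex $a$ of generation $|a|$ has energy $E(a)$, the sum of the bond energies on its path from the root. The configurations are the vertices of generation $N$. Their partition function is $Z(\beta)$ and their lowest energy is $E_N$.

For $k\ge2$ there are two natural overlaps. As in [1], $Y_k=Z(k\beta)/Z(\beta)^k$ is the probability that $k$ replicas coincide. The probability that they share their first $\lfloor rN\rfloor$ bonds, for a fixed $0<r<1$, is denoted $Q_k$. For non-lattice energies, (1) is the limit of $\langle Q_k\rangle$.

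Put $V(a)=E(a)-v|a|$. The following facts hold almost surely and need no non-lattice assumption [12]. One has $\min_{|a|=n}V(a)\to+\infty$, and

$$D=\lim_{n\to\infty}\sum_{|a|=n}V(a)e^{-bV(a)}\in(0,\infty),\qquad D=\sum_{|a|=1}e^{-bV(a)}D^{(a)},\tag{3}$$

where the $D^{(a)}$ are independent copies of $D$, independent of the first generation.

We compare the tree with a *decorated DREM* of parameter $\lambda$. In this model, each integer $x$ is the bottom of a Poisson number of valleys, of mean $\lambda e^{bx}$. Each valley has an independent random shape $(g_0\ge1,g_1,g_2,\dots)$ and contains $g_l$ configurations of energy $x+l$. Here $Q_k$ is the probability that $k$ replicas lie in the same valley. One has $\langle e^{-tZ}\rangle=e^{-\lambda\Phi(t)}$, where

$$\Phi(t)=\sum_{x\in\mathbb Z}e^{bx}\left\langle1-\exp(-te^{-\beta x}\Xi)\right\rangle,\qquad \Xi=\Xi(\beta)=\sum_{l\ge0}g_le^{-\beta l}.\tag{4}$$

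The model solved in [1] is the case $\Xi=1$.

**Theorem 1.** There are a constant $\kappa>0$ and a law of shapes, both independent of $\beta$, with the following property. For $\beta>b$, the quantities $E_N-m_N$, $\log Z+\beta m_N$, $Y_k$ and $Q_k$ are asymptotically those of the decorated DREM with the random parameter

$$\lambda_N=\kappa D\,e^{-bm_N}.\tag{5}$$

This means that the differences between the means, and between the means of bounded Lipschitz functions, tend to zero. The same holds conditionally on the energies of any fixed finite set of bonds.

Put $\omega_q=2\pi q/b$ and $d_q=\langle(\kappa D)^{-i\omega_q}\rangle$. Write $\overline{O}=\lim_n(\log n)^{-1}\sum_{N\le n}\langle O\rangle/N$ for the average over sizes.

**Theorem 2.** For $\beta>b$, both $\langle Y_k\rangle$ and $\langle Q_k\rangle$ have the form

$$\sum_{q\in\mathbb Z}F_q\,d_q\,e^{2\pi iqm_N}+o(1),\tag{6}$$

$$F_q=\frac{\Gamma(1+i\omega_q)}{b}\left\langle H\,\Phi(\tau/\Xi)^{-1-i\omega_q}\right\rangle.\tag{7}$$

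Here $\tau$ is an independent Gamma$(k)$ variable, $H=\Xi(k\beta)/\Xi(\beta)^k$ for $Y_k$, and $H=1$ for $Q_k$. With $\varphi(s)=\log\Phi(e^s)$,

$$\overline{Q_2}=1-\mu-\frac1b\int_0^\beta(\varphi'(s)-\mu)^2\,ds.\tag{8}$$

Moreover, there is $\eta>0$ such that $\limsup_N\langle Q_2\rangle\le1-\eta$ for all $\beta\ge b+1$. So (1) fails for all large $N$ at low temperature.

We say that a bounded sequence *oscillates* if it has no limit as $N\to\infty$. By *binary energies* we mean that $\epsilon=0$ with probability $p$ and $\epsilon=1$ otherwise.

**Theorem 3.**

(i) For every model and every large enough $\beta$, there is a $k$ such that the average probability that $k$ replicas share their first bond oscillates.

(ii) If $d_q\neq0$ for some $q\ne0$, then $\langle E_N\rangle-m_N$ oscillates. So does $\langle Y_k\rangle$, at every $\beta>b$, for all large $k$. Otherwise these averages converge.

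(iii) The condition in (ii) holds for every model if one conditions on the first $l$ generations, for almost every tree and all large $l$. Without conditioning, it holds whenever

$$\delta:=b\langle\epsilon\rangle+\Psi(b)<\log\cosh(b/8).\tag{9}$$

This includes binary energies with $K=2$ and $p\le10^{-3}$.

(iv) Take binary energies, and fix $K$ and $\eta>0$. If $p$ is small enough and then $\beta$ is large enough,

$$\liminf_N\langle Q_2\rangle<\eta,\qquad\limsup_N\langle Q_2\rangle>1/e-\eta.$$

Section 2 computes the generating function. Section 3 proves Theorems 1 and 2, Section 4 proves Theorem 3, and Section 5 gives the replica interpretation.

## 2. How to calculate the generating function

Let $f:\mathbb Z\to[0,\infty]$ be non-zero, with $f(x)=O(e^{-\beta'x})$ as $x\to+\infty$ for some $\beta'>b$. Define

$$u_n(x)=1-\Big\langle\exp\Big[-\sum_{|a|=n}f(E(a)-x)\Big]\Big\rangle.\tag{10}$$

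Put $j=\lfloor N^{1/4}\rfloor$, $x_N=\lfloor m_N\rfloor$ and $\theta_N=m_N-x_N$. Put also $\sigma^2=\Psi''(b)$ and $\gamma=\sqrt{2/\pi}\,\sigma^{-3}$. This section shows that there is a number $I[f]\in(0,\infty)$ such that, in probability,

$$\sum_{|a|=j}u_{N-j}(x_N-E(a))-\gamma I[f]De^{-b\theta_N}\to0,\qquad\max_{|a|=j}u_{N-j}(x_N-E(a))\to0.\tag{11}$$

We borrow two ideas. Conditioning on the top of the tree goes back to Lalley and Sellke [13]. Working far ahead of the front, where one sees a heat equation with an absorbing wall, is the approach of Nolen, Roquejoffre and Ryzhik [14]; see [15] for lattice versions.

Below, $c$ and $C$ denote positive constants and $L_n=\log(n+2)$.

### 2.1 A random walk with a sink

Let $S_n$ be the walk whose steps have the law of $\epsilon-v$ reweighted by $Ke^{-b(\epsilon-v)}$. By (2), this is a probability law with mean $0$ and variance $\sigma^2$. An average of $\sum_{|a|=n}e^{-bV(a)}(\cdots)$ is an expectation $\mathbb E$ over this walk (the many-to-one formula). For $y,z\ge0$,

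$$\mathbb P\big(\min_{l\le n}S_l\ge-y\big)\le\frac{C(1+y)}{\sqrt n},\qquad\mathbb P\big(\min_{l\le n}S_l\ge-y,\ S_n=z-y\big)\le\frac{C(1+y)(1+z)}{n^{3/2}}.\tag{12}$$

The first bound is classical [16]. For the second, apply the first to the first third of the walk and to the reversed last third. On the middle third, use $\max_z\mathbb P(S_m=z)\le Cm^{-1/2}$.

The tree structure gives $u_{n+1}=1-(1-\bar u_n)^K$, where $\bar u_n(x)=\langle u_n(x-\epsilon)\rangle$. For $y\in vn+\mathbb Z$ set $w_n(y)=e^{by}u_n(vn-y)$, and let $Pw(y)=\mathbb E\,w(y+S_1)$. The recursion becomes

$$w_{n+1}=Pw_n-s_n,\qquad s_n(y)=e^{by}\big[K\bar u-1+(1-\bar u)^K\big],\tag{13}$$

where $\bar u=\bar u_n(v(n+1)-y)=e^{-by}Pw_n(y)/K$. The bracket is the mean of $(\mathrm{Binomial}(K,\bar u)-1)_+$, so

$$e^{by}\bar u^2\le s_n(y)\le\min\big(Pw_n(y),\ e^{-by}(Pw_n(y))^2\big).\tag{14}$$

The function $w_0$ decays exponentially in both directions, and $0\le w_n(y)\le\min(C,e^{by})$.

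The process $w_{n-l}(y+S_l)$ is a submartingale in $l$. Stop it when $y+S_l<-2L_n/b$, where it is at most $(n+2)^{-2}$. Using (12) for the paths that are not stopped gives

$$w_n(y)\le CL_n(L_n+y_+)(n+1)^{-3/2}.\tag{15}$$

Insert (15) in (14), using the quadratic bound for $y\ge0$ and the linear one, together with $Pw_n\le Ce^{by}$, for $y<0$. This yields

$$\sum_y(1+|y|)s_n(y)\le CL_n^4(n+1)^{-3/2}.\tag{16}$$

### 2.2 The constant $I[f]$

The mass $\sum_yw_n(y)$ tends to zero. For $|y|\le n^{2/3}$ this follows from (15), and for $|y|>n^{2/3}$ from $w_n\le P^nw_0$ and Chebyshev's inequality. Since $P$ preserves the mass and the first moment, (13) and (16) give

$$\sum_yw_0(y)=\sum_{n,y}s_n(y),\qquad I[f]:=\lim_n\sum_yy\,w_n(y)=\sum_yy\,w_0(y)-\sum_{n,y}y\,s_n(y).\tag{17}$$

To see that $I[f]>0$, take $\psi(y)=\sqrt{1+(y-y_0)_+^2}-1$ with $y_0$ large. By (14), $w_{n+1}\ge(1-Ce^{-by})Pw_n$. For $z>y_0$, convexity and Taylor's formula give

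$$\mathbb E\,\psi(z-S_1)-\psi(z)\ge c(1+z-y_0)^{-3}.$$

The factor $1-Ce^{-by}$ costs at most $C(1+z-y_0)e^{-bz}$, which is smaller when $y_0$ is large. For $z\le y_0$ we have $\psi(z)=0$. Hence $\sum_y\psi(y)w_n(y)$ is non-decreasing in $n$.

This sum is positive for some $n$, because $w_{n+1}>0$ wherever $Pw_n>0$ and $S_1$ can be negative. Finally, $\psi(y)\le y_+$, and $\sum_{y<0}|y|w_n(y)\to0$ by (15) and $w_n\le e^{by}$. So $I[f]>0$.

### 2.3 The method of images

Let $L_n^2\le y\le n^{1/3}$. Choose the image $y'\in vn+\mathbb Z$ such that $h=(y+y')/2\in[0,\frac12)$. Then $w_n(y')\le Ce^{-bL_n^2}$ is negligible. Iterating (13),

$$w_n(y)-w_n(y')=\sum_zw_0(z)T_n(z)-\sum_{l<n}\sum_zs_l(z)T_{n-1-l}(z),$$

where $T_m(z)=\mathbb P(S_m=z-y)-\mathbb P(S_m=z-y')$. With $\chi(\xi)=\mathbb Ee^{i\xi S_1}$, Fourier inversion gives

$$T_m(z)=-\frac1\pi\int_{-\pi}^{\pi}\mathrm{Im}\big[\chi(\xi)^me^{-i\xi(z-h)}\big]\sin\big(\xi(y-h)\big)\,d\xi.$$

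On $[-\pi,\pi]$ one has $|\chi|\le e^{-c\xi^2}$ and $|\mathrm{Im}\,\chi|\le C|\xi|^3$. The imaginary part in the integral is therefore bounded by $Ce^{-cm\xi^2}\big(m|\xi|^3+(1+|z|)|\xi|\big)$, and

$$|T_m(z)|\le C(1+|z|)\min\big(y(m+1)^{-3/2},\ (m+1)^{-1}\big).\tag{18}$$

For fixed $z$ and fixed $n-m$, rescaling $\xi$ by $\sqrt m$ gives, uniformly in $y$,

$$T_m(z)=\gamma\,y\,n^{-3/2}\Big(z-h+\frac{\mathbb ES_1^3}{2\sigma^2}+o(1)\Big).\tag{19}$$

By (16) and (18), the terms with $l>n/2$ contribute $O(L_n^5n^{-3/2})$. For the other terms we use (19), with (16) and (18) providing domination. The constants added to $z$ in (19) cancel by the first identity in (17).

The range $y<L_n^2$ is covered by (15). We conclude that, uniformly in $y\le n^{1/3}$,

$$w_n(y)=n^{-3/2}\big[(\gamma I[f]+o(1))\,y_++O(L_n^5)\big].\tag{20}$$

### 2.4 Back to the tree

Take $n=N-j$ and $|a|=j$. The argument $x_N-E(a)$ corresponds to

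$$y=V(a)-\tfrac{3}{2b}\log N+\theta_N=O(j).$$

Almost surely, all these $V(a)$ are positive for large $N$. Then (20) gives

$$u_{N-j}(x_N-E(a))=e^{-b\theta_N}e^{-bV(a)}\big[(\gamma I[f]+o(1))V(a)+O(L_N^5)\big].$$

The event $\mathcal G_B=\{V\ge-B\text{ on the whole tree}\}$ has probability close to one for large $B$. By (12), the mean of $\sum_{|a|=j}e^{-bV(a)}$ on $\mathcal G_B$ is at most $C(1+B)j^{-1/2}$. So the $O(L_N^5)$ terms have a sum tending to zero in probability. Both statements in (11) now follow from (3) and $\min_{|a|=j}V(a)\to\infty$.

## 3. The tree versus the DREM

### 3.1 The valleys

For $|a|=j$, let $g^a_x$ count the configurations below $a$ with energy $x_N+x$. We call the sequence $g^a$ a valley. Given the first $j$ generations, the valleys are independent. Let $\Lambda_N$ be the sum of their conditional laws, divided by $\gamma De^{-b\theta_N}$. Then (11) says that, in probability,

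$$\int\big(1-e^{-\sum_xg_xf(x)}\big)\,d\Lambda_N\to I[f].\tag{21}$$

In particular $I$ is monotone and subadditive. Shifting $f$ by one unit translates $w_n$ and multiplies it by $e^b$. As the mass of $w_n$ tends to zero, $I[f(\cdot-1)]=e^bI[f]$. Hence $I[te^{-\beta x}]$ lies between two positive multiples of $t^\mu$.

Comparison with such exponentials gives, as $M\to\infty$,

$$I[\infty\,1_{x\le-M}]\to0,\qquad I[M^{-1}1_{x\le R}]\to0,\qquad I[te^{-\beta x}1_{x>M}]\to0.\tag{22}$$

For the last limit, compare with $te^{-(\beta-\beta')M}e^{-\beta'x}$, where $b<\beta'<\beta$.

Fix $R$, keep only the levels $x\le R$, and discard the empty valleys. The truncated valleys belong to a countable set. The image of $\Lambda_N$ has total mass tending to $I[\infty1_{x\le R}]$, and it is tight by the first two limits in (22). By (21), it converges in total variation, in probability, to a deterministic measure. These limits are consistent as $R$ varies, so they define a measure $\Lambda$ on valleys.

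By the shift property, $\Lambda$ gives mass $(\kappa/\gamma)e^{bx}$ to the valleys with bottom $x$, where

$$\kappa=\gamma\rho\,I[\infty1_{x\le0}],\qquad\rho=1-e^{-b}.$$

The law of the shape does not depend on $x$. Subadditivity and the last limit in (22) give $I[te^{-\beta x}]=(\kappa/\gamma)\Phi(t)$. Thus $\Phi$ is finite, $\langle\Xi^\mu\rangle<\infty$, and

$$\Phi(e^\beta t)=e^b\Phi(t),\qquad ct^\mu\le\Phi(t)\le Ct^\mu.\tag{23}$$

By the second part of (11), each valley reaches the level $R$ with vanishing probability. The truncated valleys are therefore asymptotically Poisson with intensity $\gamma De^{-b\theta_N}\Lambda$. This is the decorated DREM with parameter (5).

By (11), the total weight of the levels above $R$ has conditional Laplace transform

$$\exp\big(-\gamma De^{-b\theta_N}I[te^{-\beta x}1_{x>R}]\big)+o(1).$$

By (22), this weight is negligible as $R\to\infty$. This proves the statement in law of Theorem 1, except that $Q_k$ is so far defined by the first $j$ bonds. The argument was conditional on the first $j$ generations, so it also covers conditioning on a fixed finite set of bonds.

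### 3.2 End of the proof of Theorem 1

We show that two replicas do not separate between generations $j$ and $N-j$. Let $Z_a$ be the contribution to $e^{\beta x_N}Z$ of the configurations below $a$.

With probability close to one, $e^{\beta x_N}Z\in[1/M,M]$. On that event, the probability of separating at generation $l$ is at most

$$C_M\sum(1-e^{-Z_{a'}})(1-e^{-Z_{a''}}),$$

where the sum runs over pairs of distinct children of vertices $a$ with $|a|=l$.

Take $f(x)=e^{-\beta x}$ and $n=N-l-1$. Given the first $l$ generations, each term has mean $\bar u_n(x_N-E(a))^2$. By (14), this is at most

$$N^{3/2}e^{-bV(a)}s_n\big(V(a)+vN-x_N\big).$$

Keep only those $a$ whose path satisfies $V\ge-B$, which changes nothing on $\mathcal G_B$. By (12) and (16), the mean of the sum is at most $C_BL_N^5\,\big(N/(l\,n)\big)^{3/2}$. Summing over $j\le l<N-j$ gives $O(L_N^5j^{-1/2})\to0$. So $j$ can be replaced by $\lfloor rN\rfloor$.

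For the means we use the argument of Dekking and Host [17]. Let $O_N$ be $-E_N$ or $\log Z$, with distribution function $G$. Since the bond energies are bounded,

$$\max(O_N',O_N'')-C\le O_{N+1}\le O_N+C,$$

where $O_N'$ and $O_N''$ are the independent copies coming from two subtrees. Hence $G(x-2C)\le G(x)^2$. This gives exponential tails around the median, uniformly in $N$, so convergence in law implies convergence of the means. Theorem 1 is proved.

The same argument, applied to (3), shows that $\log D$ has exponential tails.

### 3.3 The free energy and the ground state

Theorem 1 gives

$$\langle\log Z\rangle=\int_0^\infty\frac{dt}{t}\Big(e^{-t}-\big\langle e^{-\lambda_N\Phi(t)}\big\rangle\Big)+o(1).$$

The decorated DREM has no level at or below $x$ with probability $\exp(-\lambda e^{bx}/\rho)$. So $E_N$ is asymptotically distributed as $\lceil m_N+X\rceil$, where $X=b^{-1}\log(\rho\mathcal E/\kappa D)$ and $\mathcal E$ is an independent standard exponential variable. This is the law announced in [8]. The Fourier series of $\lceil x\rceil-x$ then gives

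$$\langle E_N\rangle=m_N+\langle X\rangle+\frac12+\frac1b\sum_{q\ne0}\Gamma(i\omega_q)\rho^{i\omega_q}d_q\,e^{2\pi iqm_N}+o(1).\tag{24}$$

For the DREM the same series holds with $|d_q|=1$. On the tree, **$|d_q|<1$ for every $q\ne0$**, so every harmonic is damped, in agreement with the small amplitude observed in [1].

To prove this, write (3) as $D=J_1+\dots+J_K$. If $|d_q|=1$, then $\log(D/J_1)$ lies in a fixed discrete set. But $D$ is unbounded, by (3) and $\epsilon_{\min}<v$. So $\log(D/J_1)$ takes arbitrarily small positive values, a contradiction.

### 3.4 The overlaps

At fixed $\lambda$, write $Z^{-k}=\Gamma(k)^{-1}\int_0^\infty t^{k-1}e^{-tZ}dt$, as in [1]. Single out the valley that contains the replicas. By the Poisson property, the other valleys contribute $e^{-\lambda\Phi(t)}$. The substitution $\tau=te^{-\beta x}\Xi$ and (23) give the mean overlap

$$\Big\langle H\sum_x\lambda e^{bx}\exp\big[-\lambda e^{bx}\Phi(\tau/\Xi)\big]\Big\rangle.$$

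Poisson summation gives

$$\sum_xAe^{bx}\exp(-Ae^{bx})=\frac1b\sum_q\Gamma(1+i\omega_q)A^{-i\omega_q}.\tag{25}$$

Taking $A=\lambda_N\Phi(\tau/\Xi)$ and averaging over $D$ proves (6) and (7). The series converges absolutely, by (23) and $\langle\Xi^\mu\rangle<\infty$.

For $q\ne0$, the sums

$$\sum_{N\le n}\frac{e^{2\pi iqm_N}}{N}=\sum_{N\le n}N^{-1+3i\omega_q/2}e^{2\pi iqvN}$$

are bounded. This follows from Abel summation if $qv\notin\mathbb Z$, and from comparison with an integral otherwise. So the average over sizes selects the term $q=0$, and every phase is a limit point of $\theta_N$. In particular, (6) and the periodic part of (24) oscillate exactly when a harmonic with $q\ne0$ is non-zero.

### 3.5 Two replicas

Before the substitution, the calculation of Section 3.4 reads

$$\langle Q_k\rangle_\lambda=\frac{(-1)^{k-1}\lambda}{\Gamma(k)}\int_0^\infty t^{k-1}\Phi^{(k)}(t)\,e^{-\lambda\Phi(t)}dt.\tag{26}$$

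Take $k=2$ and $t=e^s$. Cut the integral into periods of length $\beta$ and apply (25). Since $-t^2\Phi''/\Phi=\varphi'-\varphi''-\varphi'^2$,

$$F_q=\frac{\Gamma(1+i\omega_q)}{b}\int_0^\beta(\varphi'-\varphi''-\varphi'^2)\,e^{-i\omega_q\varphi}\,ds.$$

Integrating the $\varphi''$ term by parts and using $\varphi(s+\beta)=\varphi(s)+b$, we get

$$F_q=\delta_{q,0}-\frac{\Gamma(2+i\omega_q)}{b}\int_0^\beta\varphi'^2e^{-i\omega_q\varphi}\,ds.\tag{27}$$

The case $q=0$ is (8), because $\varphi'$ has mean $\mu$ over a period.

The integrals in (27) are the Fourier coefficients of $\varphi'$, regarded as a periodic function of $\varphi$. Three properties are therefore equivalent:

- $\overline{Q_2}<1-\mu$;
- $F_q\ne0$ for some $q\ne0$;
- $\Phi$ is not a pure power of $t$.

For the DREM, $\Phi$ is never a pure power, by (30) below. So its two-replica overlap oscillates at every $\beta>\beta_c$, and its average over sizes is strictly below the RSB value.

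It remains to prove the last bound of Theorem 2. By periodicity we may take $\lambda\in[1,e^b]$. Consider the event that no valley has its bottom below $0$, at least two have their bottom at $0$, and $Z(b+1)\le M$. For large $M$, its probability is bounded below uniformly in $\lambda$. On this event, $1-Q_2\ge2/M^2$ for all $\beta\ge b+1$.

This proves Theorem 2. It also shows that the three properties above hold on every tree at low temperature.

## 4. Oscillating versus constant averages

### 4.1 The first bond

Single out one of the first bonds. Let $E'$ and $Z'$ be the lowest energy and the partition function of the paths through it. Let $E''$ and $Z''$ be those of the other paths.

If $\theta_N\to\theta\in[0,1]$, Section 3.3 shows that $E'-x_N$ and $E''-x_N$ converge in law to independent variables $\lceil\theta+X'\rceil$ and $\lceil\theta+X''\rceil$. Here $X'=X+\epsilon-v$, and $X''$ is the minimum of $K-1$ independent copies of $X'$. Both have densities and exponential tails. The generating functions

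$$P_\theta(\zeta)=\big\langle\zeta^{\lceil\theta+X'\rceil}\big\rangle,\qquad\tilde P_\theta(\zeta)=\big\langle\zeta^{-\lceil\theta+X''\rceil}\big\rangle$$

are thus analytic in an annulus around $|\zeta|=1$ and jointly continuous in $(\theta,\zeta)$.

Suppose that the limit law of $E'-E''$ does not depend on $\theta$. Then $P_\theta\tilde P_\theta$ is a fixed analytic function, equal to $1$ at $\zeta=1$. Choose a circle centred at the origin, inside the annulus, on which this function has no zero. No $P_\theta$ vanishes on that circle, so the winding number of $P_\theta$ does not depend on $\theta$. This contradicts $P_1(\zeta)=\zeta P_0(\zeta)$.

Hence $\mathrm{Pro}(E''-E'\le x)$ oscillates for some integer $x$. For $\beta\ge b+1$,

$$0\le\log Z'(\beta)+\beta E'\le\log Z'(b+1)+(b+1)E',$$

and the right side is tight in $N$. The same holds for $Z''$. So $\beta^{-1}\log(Z'/Z'')-(E''-E')\to0$ in probability as $\beta\to\infty$, uniformly in $N$.

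For large $\beta$, the distribution function of $\beta^{-1}\log(Z'/Z'')$ therefore oscillates at every point of $[x+\frac13,x+\frac23]$. So the law of $Z'/Z\in[0,1]$ has no limit, and one of its moments oscillates. Since $K\langle(Z'/Z)^k\rangle$ is the average probability that $k$ replicas share their first bond, this proves (i).

### 4.2 The ground state and $Y_k$

The statement about $E_N$ in (ii) follows from (24), because $\Gamma$ has no zeros.

For $Y_k$, (7) shows that $F_q/F_0$ is $\Gamma(1+i\omega_q)$ times the mean of $\Phi(\tau/\Xi)^{-i\omega_q}$ under the law reweighted by $H/\Phi(\tau/\Xi)$. Since $1\le\Xi(k\beta)\le\Xi(\beta)$, (23) places this weight between $c\,\tau^{-\mu}\Xi^{\mu-k}$ and $C\tau^{-\mu}\Xi^{\mu+1-k}$.

Under the reweighted law, as $k\to\infty$, $\tau/k$ therefore tends to $1$ and $\Xi$ tends to its essential infimum $\Xi_*\ge1$. Concavity of $\Phi$ gives $0<\varphi'\le1$. Hence

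$$F_q/F_0=\Gamma(1+i\omega_q)\,\Phi(k/\Xi_*)^{-i\omega_q}+o(1)\qquad(k\to\infty).$$

So $F_q\ne0$ for large $k$, which proves (ii). The relative size of the $q$-th harmonic of $\langle Y_k\rangle$ tends to $|\Gamma(1+i\omega_q)d_q|$, whatever the temperature.

### 4.3 When are the $d_q$ non-zero?

Condition on the first $l$ generations. By martingale convergence, $d_q$ tends almost surely to $(\kappa D)^{-i\omega_q}$ as $l\to\infty$. This has modulus one, which proves the first part of (iii).

Without conditioning, use $D=J_1+\dots+J_K$ and set $\Delta=\log(J_1/J_2)$. By (2) and (3),

$$\langle\log(D/K)\rangle-\langle\log J_1\rangle=\delta.$$

The quantity $D/K$ is the average of the pair means $(J_l+J_{l'})/2$. Concavity of the logarithm gives

$$\delta\ge\Big\langle\log\frac{J_1+J_2}{2}\Big\rangle-\langle\log J_1\rangle=\langle\log\cosh(\Delta/2)\rangle.\tag{28}$$

Because the energies are integers, $\langle e^{i\omega_q\Delta}\rangle=|d_q|^2$. If all $d_q$ with $q\ne0$ vanish, then $\Delta$ is uniform modulo $b$, so $\langle|\Delta|\rangle\ge b/4$. Jensen's inequality and (28) then give $\delta\ge\log\cosh(b/8)$. This proves the criterion (9).

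### 4.4 Binary energies

For binary energies, (2) becomes

$$Kp\,e^{bv}=1-v,\qquad K(1-p)e^{-b(1-v)}=v,\tag{29}$$

and $\delta=\log\frac{1-p}{v}-pb<\log\frac1v$. So (9) holds if $v\cosh(b/8)\ge1$. Eliminating $b$ from (29) gives

$$(1-v)\log\frac{1-v}{p}+v\log\frac{v}{1-p}=\log K.$$

The left side decreases in $v$ and in $p$ as long as $v<1-p$.

Take $K=2$ and $p\le10^{-3}$. At $v=0.83$ the left side exceeds $0.719>\log2$, so $v>0.83$. Then $b=\log(2(1-p)/v)/(1-v)>5.16$, because this expression increases with $v$ in that range. Hence

$$v\cosh(b/8)>0.83\,(1+0.645^2/2)>1.$$

This completes (iii).

For (iv), fix $K$ and let $p\to0$. Then $v\to1$, $b\to\infty$ and $\delta\to0$.

*The minimum.* By dominated convergence in (4), as $\beta\to\infty$,

$$\Phi(t)\to\Phi_\infty(t)=\frac{e^{-b}}{\rho}+\langle1-e^{-tg_0}\rangle=\frac\gamma\kappa\,I[\infty1_{x<0}+t1_{x=0}].$$

Put $t_0=-K\log(1-p)$. Averaging over the last generation shows that $u_{n+1}$ for $f=\infty1_{x\le0}$ equals $u_n$ for $f=\infty1_{x<0}+t_01_{x=0}$. The definition (17) then gives $\Phi_\infty(t_0)=e^{-bv}/\rho$. Also $\Phi_\infty(1)\ge(1-1/e)/\rho$, because $g_0\ge1$.

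For large $\beta$ we thus have $\varphi(0)-\varphi(\log t_0)\ge bv-\frac12$. By (27) with $q=0$ and the Cauchy–Schwarz inequality on $[\log t_0,0]$,

$$\liminf_N\langle Q_2\rangle\le\overline{Q_2}\le1-\frac{(bv-\frac12)^2}{b\log(1/t_0)}.$$

By (29), $\log(1/t_0)\le bv-\log(1-v)=bv+O(\log b)$. So this bound tends to $0$ as $p\to0$.

*The maximum.* With probability $\lambda e^{-\lambda/\rho}$, the decorated DREM has exactly one valley with bottom $0$ and none lower. On this event $Q_2\to1$ as $\beta\to\infty$. Since every phase is a limit point of $\theta_N$, for every $\alpha>0$,

$$\liminf_{\beta\to\infty}\limsup_N\langle Q_2\rangle\ge\big\langle\alpha De^{-\alpha D/\rho}\big\rangle.$$

As $p\to0$, (28) gives $\Delta\to0$ in probability. Two given bonds have equal energies with probability tending to one, so the ratio of two independent copies of $D$ tends to $1$. Taking $1/\alpha$ to be a median of $D$ makes the right side tend to $1/e$. This proves (iv).

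## 5. The replica approach

Poisson summation in (4) gives

$$\Phi(t)=-\frac1\beta\sum_q\Gamma(-\mu_q)\,\langle\Xi^{\mu_q}\rangle\,t^{\mu_q},\qquad\mu_q=\frac{\beta_c+2\pi iq}{\beta}.\tag{30}$$

The coefficients decay exponentially in $|q|$, so the series can be differentiated term by term and inserted in (26). The result is

$$\langle Q_k\rangle=\sum_qW_q\,\frac{\Gamma(k-\mu_q)}{\Gamma(k)\,\Gamma(1-\mu_q)}+o(1),$$

$$W_q=\frac{\Gamma(1-\mu_q)}{\beta}\,\langle\Xi^{\mu_q}\rangle\Big\langle\lambda_N\int_0^\infty t^{\mu_q-1}e^{-\lambda_N\Phi(t)}dt\Big\rangle.$$

The case $k=1$ of (26) shows that $\sum_qW_q=1$.

This is the form proposed in [1] for the DREM, with the same complex block sizes $\mu_q$. The correlations of the tree change only the weights, through $D$ at the top of the tree and $\Xi$ at the bottom.

The mean block size is $\sum_qW_q\mu_q=1-\langle Q_2\rangle+o(1)$. By (8), its average over sizes exceeds $\beta_c/\beta$ unless $\Phi$ is a pure power. So averaging over sizes does not restore the standard ansatz, either for the DREM or for the tree at low temperature.

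## 6. Conclusion

The failure of the one step RSB overlaps found in [1] does not rely on independent energies. It occurs at low temperature for every directed polymer on a tree in our class, and the overlaps are given by (6) throughout the frozen phase.

Two points remain open. First, we have not proved that some unconditioned $d_q$ with $q\ne0$ is non-zero for every model. In particular, (9) does not cover the value $p=0.1$ simulated in [1]. There, Theorem 3(i) and the conditioned statement in (iii) apply, but the oscillation of the plain average $\langle E_N\rangle-m_N$ is only reduced to this non-vanishing. Second, on the tree we have shown that the correction in (8) is non-zero only at low enough temperature.
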